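\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\iter}[3]{[#1,{}_{#2}\,#3]}

\title[The hierarchy of $c$-capable groups]{The hierarchy of $c$-capable groups is strict, and its limit is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is $c$-capable, in the sense of Burns and Ellis, when it is the
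quotient of some group by the $c$-th term of its upper central series. We
prove that, for every $c \geq 1$ and every prime $p$, there is a finite
$p$-group which is $c$-capable and not $(c+1)$-capable. We also prove that no
algorithm decides whether a finite $p$-group is $c$-capable for all $c$, and
that the first level at which capability fails has no computable bound in
terms of the order of the group. The groups involved have class two, and
exponent $p$ when $p$ is odd. The results rest on a characterization of
$c$-capability for groups of class two and odd prime exponent, valid for all
$c$, by means of the upper central series of a quadratic Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{capable} when it is isomorphic to $E/Z(E)$ for some group
$E$. Baer determined the capable direct sums of cyclic groups \cite{Baer}, and
P.~Hall pointed out the importance of the general question for the
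classification of $p$-groups \cite{Hall40}. When the variety of abelian groups
is replaced by that of nilpotent groups of class at most $c$, central
extensions become extensions $E \to G$ with kernel in $Z_c(E)$, and one is led
to the \emph{$c$-capable} groups, those of the form $E/Z_c(E)$. They were
introduced by Burns and Ellis \cite{BE}; see \cite{MK} for arbitrary
varieties. The resulting conditions form a hierarchy:
\[
  \cdots \;\Longrightarrow\; \text{$3$-capable} \;\Longrightarrow\;
  \text{$2$-capable} \;\Longrightarrow\; \text{capable}.
\]

Burns and Ellis proved that all these conditions agree for finitely generated
abelian groups, and they found a finite $2$-group which is capable without
being $2$-capable \cite{BE}. The conditions agree again for extra-special and
generalized extra-special $p$-groups, by the work of Johari, Parvizi and
Niroomand \cite{JPN}. These results leave open whether the hierarchy collapses
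at some later level and, if it does not, whether the finite groups lying in
all of its levels can be recognized. We know of no earlier example separating
two levels beyond the first step.

In this paper we answer both questions. Fix a prime $p$, and put
\[
  q = p \ \text{ if $p$ is odd}, \qquad q = 4 \ \text{ if $p = 2$}.
\]
We show that for every $c \geq 1$ there is a finite group of class two and
exponent $q$ which is $c$-capable and not $(c+1)$-capable
(Theorem~\ref{thm:strict}). We then show that it is undecidable whether a
finite group of class two and exponent $q$, given by its multiplication table,
is $c$-capable for all $c$ (Theorem~\ref{thm:undecidable}). Equivalently, one
cannot decide whether it is the first term of an infinite sequence of groups,
each of which is the inner automorphism group of the next.

The proofs have two main steps. The first concerns the $c$-epicentre
$Z_c^*(G)$, the subgroup which measures the failure of $c$-capability. For
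the groups $G$ that we consider, the commutator relations of $G$ define a
quadratic Lie algebra $L$, often of infinite dimension, with $L_2 = G'$, and
\[
  Z_c^*(G) \;=\; L_2 \cap Z_c(L)
\]
(Theorem~\ref{thm:main}). This applies to every non-cyclic finite group of
class two and odd prime exponent. For $c = 1$, the reduction of capability to
linear algebra is developed by Magidin in \cite{Mag}. For $c + 2 < p$, the
$c$-epicentres of these groups are compared with those of the associated
nilpotent Lie algebras in \cite{ABM}. Our applications need a formula which
holds for fixed $p$ and arbitrarily large $c$.

The second step is a realization result (Theorem~\ref{thm:real}): from any
quadratic associative algebra $B$ over $\Fp$ we construct a finite group $G$
with
\[
  Z_c^*(G) \;\cong\; \{\, w \in B_1 \mid wB_c = 0 \,\}^{4}
  \qquad \text{for all } c \geq 1 .
\]
Here we use relations between elementary matrices, and the device of a spare
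index which is familiar from the theory of Steinberg groups and Steinberg Lie
algebras \cite{Milnor, KL}. A monomial algebra $B$ is then enough to separate
the levels of the hierarchy.

In the last section we choose $B$ so as to simulate a Turing machine, by the
method of Post \cite{Post}; undecidability results for finitely presented
graded algebras go back to Anick \cite{Anick}. The resulting group is
$c$-capable precisely when the machine either fails to halt or visits at least
$c$ cells. It also follows that the series
$Z_1^*(G) \leq Z_2^*(G) \leq \cdots$ can have its jumps at any prescribed
finite set of places (Theorem~\ref{thm:jumps}).

\section{Preliminaries}

\subsection{Capability and the $c$-epicentre}

Commutators in groups and brackets in Lie algebras are left-normed, and
$[x,y] = x^{-1}y^{-1}xy$ in a group. We abbreviate $[N,E,\dots,E]$, with $c$
occurrences of $E$, to $\iter{N}{c}{E}$, and use the same notation for
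elements and for subspaces. The subgroup generated by the $n$-th powers of the
elements of a group $E$ is denoted by $E^n$.

The subgroup $Z_c(E)$ consists of the elements $x$ such that
$[x,e_1,\dots,e_c] = 1$ for all $e_1,\dots,e_c \in E$. It is the marginal
subgroup of the word $[x_0,\dots,x_c]$, so that a value of this word is
unchanged when its entries are multiplied by elements of $Z_c(E)$
\cite{HallV}.

\begin{definition}[\cite{BE}]
Let $c \geq 1$. A group $G$ is \emph{$c$-capable} when $G \cong E/Z_c(E)$ for
some group $E$. Given a free presentation $G = F/R$, the
\emph{$c$-epicentre} $Z_c^*(G)$ is the image in $G$ of
$Z_c(F/\iter{R}{c}{F})$. We put $Z_0^*(G) = 1$.
\end{definition}

Thus $xR$ belongs to $Z_c^*(G)$ exactly when
\begin{equation}\label{eq:epi}
  [x,f_1,\dots,f_c] \in \iter{R}{c}{F}
  \qquad \text{for all } f_1,\dots,f_c \in F ,
\end{equation}
and in particular $Z_c^*(G) \leq Z_{c+1}^*(G)$. The next lemma is due to Beyl,
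Felgner and Schmid \cite{BFS} for $c = 1$, and to \cite{BE, MK} in general. We
include its short proof.

\begin{lemma}\label{lem:epi}
The subgroup $Z_c^*(G)$ is the smallest normal subgroup $N$ of $G$ such that
$G/N$ is $c$-capable. In particular, it does not depend on the presentation,
and $G$ is $c$-capable if and only if $Z_c^*(G) = 1$.
\end{lemma}

\begin{proof}
Put $\bar F = F/\iter{R}{c}{F}$. The image of $R$ in $\bar F$ lies in
$Z_c(\bar F)$, whence $G/Z_c^*(G) \cong \bar F/Z_c(\bar F)$ is $c$-capable.

Suppose now that $G/N \cong E/Z_c(E)$, and lift the epimorphism
$F \to E/Z_c(E)$ to $\varphi \colon F \to E$. Then $E = \varphi(F)Z_c(E)$ and
$\varphi(R) \leq Z_c(E)$, so that $\varphi$ is trivial on $\iter{R}{c}{F}$. If
$x$ satisfies \eqref{eq:epi}, then $[\varphi(x),e_1,\dots,e_c] = 1$ for all
$e_i \in \varphi(F)$, hence for all $e_i \in E$ by marginality. Therefore
$\varphi(x) \in Z_c(E)$, that is, $xR \in N$.
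\end{proof}

\subsection{Free groups and quadratic algebras}\label{ssec:free}

Let $F$ be the free group on a finite set $X$ with at least two elements, and
write $\gamma_n$ for the $n$-th term of its lower central series. By the
theorem of Magnus and Witt \cite[Chapter~5]{MKS}, each $\gamma_n/\gamma_{n+1}$
is free abelian, and the commutator makes $\bigoplus_n \gamma_n/\gamma_{n+1}$
into the free Lie ring on $X$. Accordingly, if $\f = \bigoplus_{n \geq 1}\f_n$
is the free Lie algebra on $X$ over $\Fp$, we may identify
\[
  \f_n \;=\; \gamma_n/\gamma_n^p\gamma_{n+1} .
\]
We write $V = \f_1$. A subspace $K$ of $\f_2$ generates the ideal
$I = \bigoplus_{n \geq 2} I_n$ of $\f$, where $I_2 = K$ and
$I_{n+1} = [I_n,V]$.

\begin{definition}
The \emph{quadratic Lie algebra} defined by $K$ is the graded Lie algebra
$L = \f/I = \bigoplus_{n \geq 1} L_n$.
\end{definition}

Since $L$ is generated by $L_1 = V$, an element $z$ belongs to $Z_c(L)$ if and
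only if $\iter{z}{c}{V} = 0$.

Similarly, a \emph{quadratic algebra} is a graded associative algebra
$B = T(W)/(Q) = \bigoplus_{n \geq 0} B_n$, where $W = B_1$ is a
finite-dimensional vector space over $\Fp$, $T(W)$ is its tensor algebra, and
$Q$ is a subspace of $W \otimes W$. For $c \geq 1$ we put
\[
  \Ann_c(B) \;=\; \{\, w \in B_1 \mid wB_c = 0 \,\} .
\]

\section{The group defined by a space of quadratic relations}\label{sec:groups}

We keep the notation of Section~\ref{ssec:free}. For $n \geq 2$, let $N_n$ be
the inverse image of $I_n$ in $\gamma_n$. It is a normal subgroup of $F$
containing $\gamma_n^p\gamma_{n+1}$, and $\gamma_n/N_n = L_n$.

\begin{definition}
The \emph{group defined by $K$} is $G_K = F/R$, where $R = F^qN_2$.
\end{definition}

The number $q$ was chosen so that $p$ divides both $q$ and $\binom{q}{2}$.
This is what makes the following computation work for every $c$. For two
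generators, $K = 0$ and $p$ odd, it appears in \cite{JPN}.

\begin{lemma}\label{lem:series}
For every $c \geq 0$ one has
\[
  \iter{R}{c}{F} \;=\; \gamma_{c+1}^q\,N_{c+2}
  \qquad\text{and}\qquad
  \iter{R}{c}{F} \cap \gamma_{c+2} \;=\; N_{c+2} .
\]
\end{lemma}

\begin{proof}
We first check that $[N_n,F] = N_{n+1}$. The left hand side lies in
$\gamma_{n+1}$ and contains $[\gamma_{n+1},F] = \gamma_{n+2}$. It also contains
$\gamma_{n+1}^p$, because $[u^p,f] \equiv [u,f]^p$ modulo $\gamma_{n+2}$ for
$u \in \gamma_n$ and $f \in F$. Its image in $\f_{n+1}$ is
$[I_n,V] = I_{n+1}$, and the claim follows.

The first equality of the lemma holds for $c = 0$ by definition. If it holds
for $c$, then
\[
  \iter{R}{c+1}{F} \;=\; [\gamma_{c+1}^q,F]\,N_{c+3} .
\]
Let $u \in \gamma_{c+1}$ and $f \in F$. The element $[u,f,u]$ belongs to
$\gamma_{c+3}$, so that modulo $N_{c+3}$ it is central and has order dividing
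$p$. Hence
\[
  [u^q,f] \;=\; [u,f]^{u^{q-1}} \cdots [u,f]^{u}\,[u,f]
  \;\equiv\; [u,f]^q\,[u,f,u]^{\binom q2} \;\equiv\; [u,f]^q
  \pmod{N_{c+3}} .
\]
The elements $[u^q,f]$ generate $[\gamma_{c+1}^q,F]$ as a normal subgroup. On
the other hand, the group $\gamma_{c+2}/N_{c+3}$ is generated by the elements
$[u,f]$, and it is abelian because $\gamma_{2c+4} \leq N_{c+3}$. Its subgroup
of $q$-th powers is therefore generated by the elements $[u,f]^q$. This gives
$\iter{R}{c+1}{F} = \gamma_{c+2}^qN_{c+3}$, and completes the induction.

For the second equality, note that the derived subgroup of
$\gamma_{c+1}/N_{c+2}$ is central of exponent dividing $p$. The $q$-th power
map of this group is thus an endomorphism, and every element of
$\iter{R}{c}{F}$ has the form $u^qk$ with $u \in \gamma_{c+1}$ and
$k \in N_{c+2}$. If such an element lies in $\gamma_{c+2}$, then so does $u$,
since $\gamma_{c+1}/\gamma_{c+2}$ is torsion-free. It follows that
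$u^q \in \gamma_{c+2}^p \leq N_{c+2}$.
\end{proof}

For $c = 0$ the lemma says that $R \cap \gamma_2 = N_2$. Thus $G_K$ is a
finite $p$-group of class at most two and exponent $q$, with
\[
  G_K/G_K' \;\cong\; (\mathbb{Z}/q)^{|X|}
  \qquad\text{and}\qquad
  G_K' \;=\; \gamma_2/N_2 \;=\; L_2 .
\]
Its multiplication table can be computed from $X$ and a basis of $K$.

\begin{remark}\label{rem:all}
When $p$ is odd, every non-cyclic finite group $G$ of class at most two and
exponent $p$ is of the form $G_K$. Indeed, if $G = F/R$ is a presentation on a
minimal generating set, then $F^p\gamma_3 \leq R \leq F^p\gamma_2$. Hence
$R = F^p(R \cap \gamma_2)$, and one takes for $K$ the image of
$R \cap \gamma_2$ in $\f_2$.
\end{remark}

\section{The characterization}

\begin{theorem}\label{thm:main}
Let $K$ be a subspace of $\f_2$, let $L$ be the quadratic Lie algebra defined
by $K$, and let $c \geq 1$. Then $Z_c^*(G_K)$ is contained in $G_K' = L_2$,
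and
\[
  Z_c^*(G_K) \;=\; L_2 \cap Z_c(L) .
\]
In particular, $G_K$ is $c$-capable if and only if $\iter{z}{c}{V} \neq 0$ for
every non-zero $z \in L_2$.
\end{theorem}

\begin{proof}
Let $x \in F$ satisfy \eqref{eq:epi}. Write $X = \{x_1,\dots,x_d\}$ and
$x \equiv x_1^{a_1}\cdots x_d^{a_d}$ modulo $\gamma_2$. Given $i$, choose
$j \neq i$. By Lemma~\ref{lem:series}, the class of $\iter{x}{c}{x_j}$ in
$\gamma_{c+1}/\gamma_{c+2}$ is divisible by $q$. This class is the element
$\sum_l a_l\iter{x_l}{c}{x_j}$ of the free Lie ring. When it is expanded in
the free associative ring on $X$, the coefficient of the monomial $x_ix_j^c$
is $a_i$. So $q$ divides every $a_i$, and $x \in R\gamma_2$. This proves that
$Z_c^*(G_K) \leq G_K'$.

Now let $x \in \gamma_2$, with image $z \in L_2$, and let $f_1,\dots,f_c \in F$
have images $v_1,\dots,v_c \in V$. The commutator $[x,f_1,\dots,f_c]$ lies in
$\gamma_{c+2}$. By the second equality of Lemma~\ref{lem:series}, it belongs to
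$\iter{R}{c}{F}$ if and only if it belongs to $N_{c+2}$, that is, if and only
if $[z,v_1,\dots,v_c] = 0$ in $L_{c+2}$. Condition \eqref{eq:epi} is therefore
equivalent to $\iter{z}{c}{V} = 0$. The last assertion follows from
Lemma~\ref{lem:epi}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:series} also determines the $c$-nilpotent multiplier
$(R \cap \gamma_{c+1})/\iter{R}{c}{F}$ of each group in
Remark~\ref{rem:all}. For $c \geq 2$ it is elementary abelian, of rank
$\dim \f_{c+1} + \dim L_{c+2}$. This extends the formulas of \cite{JPN} for
extra-special groups of exponent $p$.
\end{remark}

\section{From quadratic algebras to finite groups}\label{sec:real}

Theorem~\ref{thm:main} is only useful when one can control the upper central
series of $L$. In this section we construct quadratic Lie algebras for which
the required information can be read off from an associative algebra.

\begin{theorem}\label{thm:real}
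From a presentation of a quadratic algebra $B$ over $\Fp$ one can compute a
finite set $X$ and a subspace $K$ of $\f_2$ such that the group $G(B) = G_K$
has class two, and
\[
  Z_c^*(G(B)) \;\cong\; \Ann_c(B)^4 \qquad \text{for all } c \geq 1 .
\]
\end{theorem}

The proof will follow the construction of $K$ and two lemmas. We begin by
adjoining to $B$ a generator $t$ of degree one, subject to the relations
$wt = 0$ for $w \in W = B_1$. Let $\hB$ be the resulting quadratic algebra.
Imposing only the new relations on $T(W \oplus \Fp t)$ gives
$\bigoplus_{n \geq 0} t^nT(W)$, in which the relations $Q$ of $B$ generate the
ideal $\bigoplus_{n \geq 0} t^n(Q)$. Hence
\begin{equation}\label{eq:hat}
  \hB \;=\; \bigoplus_{n \geq 0} t^nB ,
\end{equation}
each summand being a copy of $B$, and left multiplication by $t$ is injective
on $\hB$.

Consider the $5 \times 5$ matrices over $\hB$, with rows and columns numbered
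from $0$ to $4$, and with matrix units $E_{\alpha\beta}$. From now on the
indices $h,i,j,k$ range over $\{1,2,3,4\}$. Let $V$ be the vector space spanned
by the matrices
\[
  m_i = E_{0i}
  \qquad\text{and}\qquad
  e_{ij}(x) = xE_{ij} \quad (i \neq j,\ x \in \hB_1) ,
\]
and let $X$ be a basis of $V$. The inclusion of $V$ extends to a homomorphism
of Lie algebras $\rho \colon \f \to M_5(\hB)$, and we put
\[
  K \;=\; \f_2 \cap \ker\rho .
\]
This subspace is computable, since only the components of $\hB$ of degree at
most two are involved. Let $L$ be the quadratic Lie algebra defined by $K$.
The induced homomorphism $\rho \colon L \to M_5(\hB)$ is injective on $L_2$, so
that the following relations, which hold for matrices, hold in $L$:
\begin{itemize}
\item[(R1)] $[m_i,m_j] = 0$;
\item[(R2)] $[m_i,e_{jk}(y)] = 0$ if $i \neq j$;
\item[(R3)] $[m_i,e_{ik}(y)]$ does not depend on $i \neq k$;
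\item[(R4)] $[e_{hi}(x),e_{jk}(y)] = 0$ if $i \neq j$ and $k \neq h$;
\item[(R5)] for $h \neq k$, $[e_{hi}(x),e_{ik}(y)]$ does not depend on
  $i \notin \{h,k\}$;
\item[(R6)] $\sum_l [e_{hi}(x_l),e_{ik}(y_l)] = 0$ if $h,i,k$ are distinct and
  $\sum_l x_ly_l = 0$ in $\hB$.
\end{itemize}
Although we shall not determine all of $L$, these relations suffice to
identify the ideal generated by the elements $m_i$.

\begin{lemma}\label{lem:module}
There are linear maps $m_i \colon \hB \to L$, with $m_i(1) = m_i$ and
$m_i(\hB_n) \leq L_{n+1}$, such that
\begin{align}
  [m_i(w),e_{jk}(y)] &= \delta_{ij}\,m_k(wy), \label{eq:action}\\
  [m_i(w),m_j(w')] &= 0, \label{eq:abelian}\\
  \rho(m_i(w)) &= wE_{0i} \label{eq:faithful}
\end{align}
for all $w,w' \in \hB$ and $y \in \hB_1$.
\end{lemma}

\begin{proof}
We first define the maps $m_i$ on the tensor algebra $T(\hB_1)$, by induction
on the degree. Suppose that they have been defined in degrees at most $n$, and
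that \eqref{eq:action} holds whenever $w$ has degree less than $n$. For $w$ of
degree $n$ we claim that
\begin{itemize}
\item[(a)] $[m_i(w),e_{jk}(y)] = 0$ if $i \neq j$;
\item[(b)] $[m_i(w),e_{ik}(y)]$ does not depend on $i \neq k$.
\end{itemize}
For $n = 0$ these are (R2) and (R3). For $n \geq 1$ we may assume, by
linearity, that $w = ux$ with $x \in \hB_1$. Let $h \notin \{i,j,k\}$. The
induction hypothesis gives $m_i(w) = [m_h(u),e_{hi}(x)]$ and
$[m_h(u),e_{jk}(y)] = 0$, whence, by the Jacobi identity,
\begin{equation}\label{eq:jacobi}
  [m_i(ux),e_{jk}(y)] \;=\; \bigl[m_h(u),[e_{hi}(x),e_{jk}(y)]\bigr] .
\end{equation}
Now (a) follows from (R4). To obtain (b) for two indices $i$ and $i'$, choose
$h \notin \{i,i',k\}$, and apply \eqref{eq:jacobi} to both of them, together
with (R5). We may therefore define $m_k(wy)$ to be the common value in (b),
which is bilinear in $w$ and $y$. Then \eqref{eq:action} holds in degree $n$.

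Suppose that $\sum_l x_ly_l = 0$ in $\hB_2$, and let $u$ be any tensor. By
\eqref{eq:jacobi} with $j = i$, and by (R6), every $m_k$ vanishes on
$\sum_l ux_ly_l$. By \eqref{eq:action}, every $m_k$ then vanishes on all right
multiples of this tensor. So the maps $m_k$ factor through $\hB$.

We prove \eqref{eq:abelian} for monomials $w$ and $w'$, by induction on the
sum of their degrees. If both have degree zero, it is (R1). Otherwise we may
assume by antisymmetry that $w = ux$, and we choose $h \notin \{i,j\}$. The
element $m_j(w')$ commutes with $m_h(u)$ by induction, and with $e_{hi}(x)$ by
\eqref{eq:action}. It therefore commutes with their bracket, which is
$m_i(w)$.

Finally, \eqref{eq:faithful} follows by induction from \eqref{eq:action},
since $[wE_{0i},yE_{ik}] = wyE_{0k}$.
\end{proof}

The generator $t$ was added in order to exclude hypercentral elements of
degree two outside this ideal.

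\begin{lemma}\label{lem:outside}
Every $z \in L_2 \cap Z_c(L)$ has the form $z = \sum_i m_i(v_i)$, with
$v_i \in \hB_1$.
\end{lemma}

\begin{proof}
We may assume that $c \geq 2$. The matrix $\rho(z)$ has the block form
\[
  \rho(z) \;=\; \begin{pmatrix} 0 & v \\ 0 & g \end{pmatrix},
\]
where $v = (v_1,\dots,v_4)$ has entries in $\hB_1$, and $g$ is a $4 \times 4$
matrix with entries in $\hB_2$. Put
\[
  a \;=\; e_{12}(t) + e_{23}(t) + e_{34}(t) + e_{41}(t) \;\in\; V .
\]
The only non-zero block of $\rho(a)$ is the lower right one, equal to $tP$ for
a permutation matrix $P$.

Let $g_i$ be the $i$-th row of $g$. The element $[z,m_i,a,\dots,a]$, with
$c-1$ occurrences of $a$, is zero, and the upper right block of its image
under $\rho$ is $-g_it^{c-1}P^{c-1}$. Hence $bt^{c-1} = 0$ for every entry $b$
of $g$. By \eqref{eq:hat} we can write $b = \lambda t^2 + b'$, with
$\lambda \in \Fp$ and $b' \in tB_1 + B_2$. Then $b't = 0$ and
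$bt^{c-1} = \lambda t^{c+1}$, so that $\lambda = 0$. This shows that
$g\,tP = 0$.

It follows that the lower right block of $\rho(\iter{z}{c}{a})$ is
$(-1)^ct^cP^cg$. As $\iter{z}{c}{a} = 0$ and left multiplication by $t$ is
injective, we get $g = 0$. The elements $z$ and $\sum_i m_i(v_i)$ of $L_2$ now
have the same image under $\rho$, and are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The group $G_K$ has class two, because $m_1(t)$ is a non-zero element of
$L_2$. By \eqref{eq:faithful}, the map
$(w_1,\dots,w_4) \mapsto \sum_i m_i(w_i)$ is injective on $\hB^4$. In view of
Theorem~\ref{thm:main} and Lemma~\ref{lem:outside}, it remains to show that an
element $z = \sum_i m_i(v_i)$ of $L_2$ lies in $Z_c(L)$ precisely when every
$v_i$ lies in $\Ann_c(B)$.

If $v_i\hB_c = 0$ for all $i$, then $\iter{z}{c}{V} = 0$ by \eqref{eq:action}
and \eqref{eq:abelian}. Conversely, fix $i$ and choose $j \neq i$. For
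$y_1,\dots,y_c \in \hB_1$ we have
\[
  [z,e_{ij}(y_1),e_{ji}(y_2),e_{ij}(y_3),\dots] \;=\; m_k(v_iy_1\cdots y_c),
\]
where $k = i$ if $c$ is even and $k = j$ if $c$ is odd. So $z \in Z_c(L)$
implies that $v_i\hB_c = 0$.

Finally, let $v = \lambda t + w$ with $\lambda \in \Fp$ and $w \in B_1$. Then
$vt^c = \lambda t^{c+1}$ and $w\hB_c = wB_c$. Hence $v\hB_c = 0$ if and only
if $\lambda = 0$ and $w \in \Ann_c(B)$.
\end{proof}

We can now separate all the levels of the hierarchy.

\begin{theorem}\label{thm:strict}
For every prime $p$ and every $c \geq 1$ there is a finite group of class two
and exponent $q$ which is $c$-capable and not $(c+1)$-capable.
\end{theorem}

\begin{proof}
Let $B$ have generators $x_1,\dots,x_{c+1}$ and relations $x_lx_{l'} = 0$ for
all $l' \neq l-1$. A basis of $B$ is formed by $1$ and the words
$x_lx_{l-1}\cdots x_{l-n}$ with $0 \leq n < l$. Thus $\Ann_c(B)$ is spanned by
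$x_1,\dots,x_c$, while $\Ann_{c+1}(B) = B_1$. By Theorem~\ref{thm:real}, the
group $G = G(B)$ satisfies $Z_c^*(G) < Z_{c+1}^*(G)$. Lemma~\ref{lem:epi} then
shows that $G/Z_c^*(G)$ is $c$-capable and not $(c+1)$-capable. This quotient
is not abelian, since $Z_{c+1}^*(G) \leq G'$, so it has class two and exponent
$q$.
\end{proof}

\section{Capability at all levels}\label{sec:all}

We finally turn to the groups which are $c$-capable for every $c$. A priori
the groups $E$ witnessing the different levels are unrelated, but for finitely
presented groups they can be chosen compatibly.

\begin{proposition}\label{prop:tower}
A finitely presented group $G$ is $c$-capable for all $c$ if and only if there
are groups $G = G_0, G_1, G_2, \dots$ such that
$G_n \cong G_{n+1}/Z(G_{n+1})$ for all $n \geq 0$.
\end{proposition}

\begin{proof}
Given such a sequence, one has $G \cong G_c/Z_c(G_c)$. For the converse it is
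enough to construct a group $G_1$ which is again finitely presented and
$c$-capable for all $c$.

Write $G = F/R$ with $F$ free of finite rank, so that $R/[R,F]$ is a finitely
generated abelian group. Let $S_c$ be the inverse image in $F$ of
$Z_c(F/\iter{R}{c+1}{F})$. It consists of the elements $x$ such that
$[x,f_1,\dots,f_c] \in \iter{R}{c+1}{F}$ for all $f_1,\dots,f_c \in F$. The
group $F/S_c$ is $c$-capable by construction. Its centre is the image of
$Z_{c+1}(F/\iter{R}{c+1}{F})$, which is $R/S_c$ because $Z_{c+1}^*(G) = 1$. We
thus have a chain
\[
  [R,F] \;\leq\; S_1 \;\leq\; S_2 \;\leq\; \cdots \;\leq\; R ,
\]
which is eventually constant, with value $S$ say. The group $G_1 = F/S$ is
$c$-capable for all large $c$, hence for all $c$, and $G_1/Z(G_1) \cong G$. It
is finitely presented, being an extension of $G$ with finitely generated
abelian kernel.
\end{proof}

Let $T$ be a deterministic Turing machine, with tape alphabet $\Sigma$, blank
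symbol $\square \in \Sigma$, initial state $r_0$ and halting state $r_\infty$,
from which there are no instructions. The tape is infinite to the right and
initially blank, and the head starts on the first cell. A machine whose head
leaves the tape on the left is regarded as not halting. If $T$ halts, let
$\sigma(T)$ be the number of cells visited by the head, including the one on
which it stops. Otherwise put $\sigma(T) = \infty$. By the unsolvability of
the halting problem, no algorithm decides whether $\sigma(T) = \infty$.

We associate with $T$ a quadratic algebra $B = B(T)$. Its generators are the
letters of $\Sigma$, two \emph{head letters} $r^+$ and $r^-$ for each state
$r$, and four further letters $s$, $\$$, $u$ and $\omega$. The head letter
$r^+$ reads its right neighbour, and $r^-$ its left neighbour. The relations
are the following:
\begin{itemize}
\item[(T1)] if, in state $r$ and reading $a$, the machine writes $b$ and
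  passes to the state $\tilde r$, then
  \begin{align*}
    r^+a &= b\,\tilde r^{\,+}, & a\,r^- &= b\,\tilde r^{\,+}
      && \text{when it moves right,} \\
    r^+a &= \tilde r^{\,-}b, & a\,r^- &= \tilde r^{\,-}b
      && \text{when it moves left;}
  \end{align*}
\item[(T2)] $su = r_0^+\$$ and $\$u = \square\,\$$;
\item[(T3)] $sy = 0$ and $\$y = 0$ for every generator $y \neq u$;
\item[(T4)] $r_\infty^+a = 0$ and $a\,r_\infty^- = 0$ for every
  $a \in \Sigma$.
\end{itemize}
Call two words \emph{equivalent} when one is obtained from the other by
applying (T1) and (T2) to subwords, in either direction, and call a word
\emph{null} when it contains a left hand side of (T3) or (T4). The ideal of
relations is spanned by the null words and the differences of equivalent
words. Hence the equivalence classes containing no null word form a basis of
$B$, and the words in all other classes are zero.

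\begin{lemma}\label{lem:post}
For $c \geq 1$, one has $su^c = 0$ in $B(T)$ if and only if $c > \sigma(T)$.
\end{lemma}

\begin{proof}
By a \emph{configuration} we mean a word consisting of one head letter and
$c-1$ letters of $\Sigma$. A configuration contains at most one left hand side
of (T1). If it contains one, then replacing it by the right hand side gives
the \emph{successor} of the configuration. We say that a configuration
\emph{halts} when a null configuration is reached from it by taking successors
zero or more times. A null configuration has no successor, so that a
configuration having a successor halts if and only if its successor does.
The initial configuration $r_0^+\square^{c-1}$ halts precisely when $T$ halts
within its first $c-1$ cells, that is, when $c > \sigma(T)$.

By (T2) we have
\begin{equation}\label{eq:start}
  su^c \;=\; r_0^+\square^{c-1}\$ ,
\end{equation}
so that $su^c = 0$ when the initial configuration halts.

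For the converse, consider the words of length $c+1$ of the following two
kinds, and attach a configuration $\kappa$ to each of them:
\begin{itemize}
\item $w\,\$\,u^n$, where $n \geq 0$ and $w$ consists of one head letter and
  letters of $\Sigma$; here $\kappa = w\,\square^n$;
\item $w\,s\,u^{n+1}$, where $n \geq 0$ and $w$ is a possibly empty word in
  $\Sigma$; here $\kappa = w\,r_0^+\square^n$.
\end{itemize}
This set of words contains $su^c$ and is closed under equivalence. Indeed, a
relation (T2), applied in either direction, produces a word of the set with
the same $\kappa$. A relation (T1) can only be applied inside the factor $w$
of a word of the first kind, and then one of the two configurations concerned
is the successor of the other. Consequently, if the initial configuration does
not halt, then neither does the configuration attached to any word equivalent
to $su^c$. Such a word contains no left hand side of (T4), since its
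configuration would then be null. It contains no left hand side of (T3)
either, by its very form. Therefore $su^c \neq 0$.
\end{proof}

\begin{proposition}\label{prop:machine}
The space $\Ann_c(B(T))$ is zero if $c \leq \sigma(T)$, and is spanned by $s$
if $c > \sigma(T)$. In particular, the group $G(B(T))$ is $c$-capable if and
only if $c \leq \sigma(T)$.
\end{proposition}

\begin{proof}
Let $w \in \Ann_c(B)$. For a generator $y$ other than $s$ and $\$$, the word
$y\omega^c$ contains no side of any relation. These words are thus distinct
basis elements, whereas $s\omega^c = \$\omega^c = 0$. From $w\omega^c = 0$ we
deduce that $w = \lambda s + \mu\$$ with $\lambda,\mu \in \Fp$.

The words equivalent to $\$u^c$ are the words $\square^n\$u^{c-n}$ with
$0 \leq n \leq c$. None of them is null, and none is $su^c$. From $wu^c = 0$
we therefore get $\mu = 0$.

By (T3) and \eqref{eq:start}, one has $su^ny = 0$ for all $n \geq 0$ and every
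generator $y \neq u$. So $sB_c$ is spanned by $su^c$, and the first assertion
follows from Lemma~\ref{lem:post}. The second follows from
Theorem~\ref{thm:real} and Lemma~\ref{lem:epi}.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $p$ be a prime, and consider the finite groups $G$ of class two and
exponent $q$.
\begin{enumerate}
\item No algorithm decides, from the multiplication table of $G$, whether $G$
  is $c$-capable for all $c$.
\item There is no computable function $\beta$ with the property that every
  such $G$ which is $\beta(|G|)$-capable is $c$-capable for all $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
The multiplication table of $G = G(B(T))$ can be computed from $T$. By
Proposition~\ref{prop:machine}, this group is $c$-capable for all $c$ if and
only if $T$ does not halt. This proves (1).

Suppose that a function $\beta$ as in (2) exists. Given $T$, compute
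$c = \beta(|G|)$. By Proposition~\ref{prop:machine}, either
$\sigma(T) < c$ or $\sigma(T) = \infty$. By Lemma~\ref{lem:post}, the machine
then halts if and only if $su^c = 0$, and this can be tested by linear algebra
in the finite-dimensional space $B_{c+1}$. The halting problem would thus be
decidable, a contradiction.
\end{proof}

\begin{remark}
For each fixed $c$, Theorem~\ref{thm:main} decides whether $G_K$ is
$c$-capable by a computation in $L_{c+2}$. The undecidability comes entirely
from the quantification over $c$. By Proposition~\ref{prop:tower}, it is
likewise undecidable whether $G$ is the first term of an infinite sequence of
groups, each the inner automorphism group of the next.
\end{remark}

The series of epicentres of a finite group can increase only finitely often.
This is the only restriction on the places where it does so.

\begin{theorem}\label{thm:jumps}
Let $p$ be a prime and $J$ a finite set of positive integers. There is a
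finite group $G$ of class two and exponent $q$ such that, for all $c \geq 1$,
\[
  Z_{c-1}^*(G) \neq Z_c^*(G)
  \qquad \Longleftrightarrow \qquad c \in J .
\]
\end{theorem}

\begin{proof}
Put $B^{(1)} = \Fp[x]/(x^2)$. For $n \geq 2$ put $B^{(n)} = B(T_n)$, where the
machine $T_n$ moves right $n-2$ times and halts, so that $\sigma(T_n) = n-1$
(for $n = 2$ the initial state is the halting state). By
Proposition~\ref{prop:machine}, the space $\Ann_c(B^{(n)})$ has dimension $0$
for $c < n$ and dimension $1$ for $c \geq n$; this is also clear for $n = 1$.

Let $B$ be presented by the disjoint union of the presentations of the
algebras $B^{(n)}$, for $n \in J$, together with the relations saying that the
product of two generators from different algebras is zero. The part of
positive degree of $B$ is the direct product of those of the $B^{(n)}$, so
that $\Ann_c(B) = \bigoplus_{n \in J}\Ann_c(B^{(n)})$. By
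Theorem~\ref{thm:real}, the group $Z_c^*(G(B))$ has order $p^{4\nu}$, where
$\nu$ is the number of elements of $J$ not exceeding $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM}
\emph{Alternating bilinear maps and algebraic invariants of nilpotent Lie
algebras and finite $p$-groups}, preprint (2026), arXiv:2612.34763.

\bibitem{Anick}
D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable
spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

\bibitem{Baer}
R.~Baer, \emph{Groups with preassigned central and central quotient group},
Trans. Amer. Math. Soc. \textbf{44} (1938), 387--412.

\bibitem{BFS}
F.~R. Beyl, U.~Felgner and P.~Schmid, \emph{On groups occurring as center
factor groups}, J. Algebra \textbf{61} (1979), 161--177.

\bibitem{BE}
J.~Burns and G.~Ellis, \emph{On the nilpotent multipliers of a group},
Math. Z. \textbf{226} (1997), 405--428.

\bibitem{Hall40}
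P.~Hall, \emph{The classification of prime-power groups}, J. Reine Angew.
Math. \textbf{182} (1940), 130--141.

\bibitem{HallV}
P.~Hall, \emph{Verbal and marginal subgroups}, J. Reine Angew. Math.
\textbf{182} (1940), 156--157.

\bibitem{JPN}
F.~Johari, M.~Parvizi and P.~Niroomand, \emph{$c$-nilpotent multiplier of
finite $p$-groups}, arXiv:1711.07924.

\bibitem{KL}
C.~Kassel and J.-L. Loday, \emph{Extensions centrales d'alg\`ebres de Lie},
Ann. Inst. Fourier \textbf{32} (1982), 119--142.

\bibitem{Mag}
A.~Magidin, \emph{On the capability of finite groups of class two and prime
exponent}, arXiv:0708.2391.

\bibitem{MKS}
W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory},
Interscience, New York, 1966.

\bibitem{Milnor}
J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies
72, Princeton University Press, 1971.

\bibitem{MK}
M.~R.~R. Moghaddam and S.~Kayvanfar, \emph{A new notion derived from varieties
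of groups}, Algebra Colloq. \textbf{4} (1997), 1--11.

\bibitem{Post}
E.~L. Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic
Logic \textbf{12} (1947), 1--11.

\end{thebibliography}

\end{document}
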